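\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.3cm,right=2.3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\intd}{\int_{\R^2}}
\allowdisplaybreaks

\title[Zero mass Schr\"odinger--Poisson systems: the sharp threshold]{Planar Schr\"odinger--Poisson systems with zero mass:\\ the sharp threshold for existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the growth threshold for the solvability of the zero mass equation $-\Delta u=\lambda\big(\ln\frac1{|\cdot|}\ast F(u)\big)f(u)$ in $\R^2$, where $f=F'$ behaves like $s^{p-1}$ at zero for some $p>1$. If $f$ is continuous, divergent and subcritical in the sense of Trudinger--Moser, a solution exists for every $\lambda>0$, with no condition of Ambrosetti--Rabinowitz type. In the critical case the dividing growth is $F(s)\sim\kappa_*s^{-p-1}\sqrt{\ln s}\,\e^{\alpha_0s^2}$, and we identify the constant $\kappa_*$. Above the threshold there is a solution for every $\lambda>0$. Below it, for regular nonlinearities and small $\lambda$, there is no nontrivial solution if $p\ge2$, and no radial one if $p<2$. At the threshold both alternatives occur. This improves a theorem of Bernini, Romani and Tarsi, and shows that the lower bound on the growth assumed there can be weakened considerably but cannot be removed.
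\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Schr\"odinger--Poisson system with zero mass
\begin{equation}\label{system}
\begin{cases}-\Delta u=\Phi f(u)&\text{in }\R^2,\\ -\Delta\Phi=2\pi F(u)&\text{in }\R^2,\end{cases}
\qquad F(s):=\int_0^sf,
\end{equation}
and the logarithmic Choquard equation obtained from it by taking for $\Phi$ the Newtonian potential,
\begin{equation}\label{eq}
-\Delta u=\lambda\,\Phi_uf(u)\quad\text{in }\R^2,\qquad \Phi_u:=\ln\tfrac1{|\cdot|}\ast F(u).
\end{equation}
The parameter $\lambda>0$ is a convenience: it can be absorbed by replacing $f$ with $\sqrt\lambda f$, and none of our assumptions is affected by this change. We ask how fast $f$ must grow for \eqref{eq} to be solvable whatever its size.

When a mass term is present, the variational theory of the logarithmic equation goes back to Stubbe \cite{St} and to Cingolani and Weth \cite{CW} for $F(u)=u^2$; see also \cite{DW}. Nonlinearities $F$ of exponential growth were treated by Cassani and Tarsi \cite{CT} in a Sobolev space with logarithmic weight, and in \cite{CDL} by approximating the kernel. Without mass, the quadratic coupling with an additional local nonlinearity is studied in \cite{WCR,WTZ}, and a general coupling with a modified operator in \cite{Ro}.

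The closest work is that of Bernini, Romani and Tarsi \cite{BRT}. They find a positive solution of \eqref{eq} with $\lambda=1$ when $f\in C^1$ behaves like $s^{p-1}$ at zero with $p>2$, has subcritical or critical exponential growth, satisfies growth conditions on $f'$, and obeys
\begin{equation}\label{BRT1}
0<c\le\frac{F(s)f'(s)}{f(s)^2}\le C\qquad\text{for all }s>0.
\end{equation}
This forces $f$ to be increasing and implies an Ambrosetti--Rabinowitz condition. For critical growth with exponent $\alpha_0$ they also require $Ff'/f^2\to1$ at infinity and, in the spirit of \cite{dFMR},
\begin{equation}\label{BRT2}
\lim_{s\to\infty}s^3f(s)F(s)\,\e^{-2\alpha_0s^2}>\mathcal V
\end{equation}
for an explicit $\mathcal V>0$. Thus $F$ has to grow at least like $s^{-2}\e^{\alpha_0s^2}$.

It is natural to hope that none of these additional conditions is needed. We show that this is so for all of them except \eqref{BRT2}, and we replace \eqref{BRT2} by the optimal condition. Borderline growths are known for the local Dirichlet problem in a disc \cite{dFR}, for Trudinger--Moser inequalities in the plane \cite{IMN,IMNS}, and for the Trudinger--Moser inequality with logarithmic kernel in a ball \cite{CW2,CY}, where the borderline in dimension two is $s^{-1}\e^{4\pi s^2}$. The threshold found here is of a different form: its exponent depends on the behaviour of $f$ at \emph{zero}, and it contains a factor $\sqrt{\ln s}$.

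\medskip
Throughout, $f\in C(\R)$ is positive on $(0,\infty)$, vanishes on $(-\infty,0]$, and satisfies
\begin{itemize}
\item[$(h_1)$] $f(s)\asymp s^{p-1}$ as $s\to0^+$, for some $p>1$;
\item[$(h_2)$] $f(s)\to\infty$ as $s\to\infty$, and $\alpha_0:=\limsup_{s\to\infty}s^{-2}\ln f(s)<\infty$.
\end{itemize}
We call $f$ \emph{subcritical} if $\alpha_0=0$ and \emph{critical} if $\alpha_0>0$. As in \cite{BRT}, we work in
\[
X:=\{u\in L^1_\loc(\R^2):\ \nabla u\in L^2,\ \omega|u|^p\in L^1\},\qquad\omega(x):=\ln(\e+|x|).
\]

\begin{Def}\label{def}
A function $u\in X$ is a \emph{solution} of \eqref{eq} if $\omega F(u)\in L^1(\R^2)$ and
\[
\intd\nabla u\cdot\nabla\varphi\dd x=\lambda\intd\Phi_uf(u)\varphi\dd x\qquad\text{for all }\varphi\in X.
\]
\end{Def}
In the setting of \cite{BRT} the condition $\omega F(u)\in L^1$ is automatic by \cite[Theorem 3.3]{CT}, so the two notions of solution agree.

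In the critical case we measure the growth of $F$ by
\[
\Theta(s):=\frac{s^{p+1}F(s)}{\sqrt{\ln s}\;\e^{\alpha_0s^2}},\qquad
\kappa(F):=\inf_{A>0}\ \limsup_{k\to\infty}\ \inf_{|s-k|\le A/k}\Theta(s).
\]
Clearly $\liminf\Theta\le\kappa(F)\le\limsup\Theta$. Moreover, $\kappa(F)=\limsup\Theta$ whenever the latter is infinite or $(h_3)$ below holds (see Section \ref{sec:cons}). Let $G$ be the nonnegative, radially nonincreasing solution of $-\Delta G+G^{p-1}=2\pi\delta_0$ in $\R^2$, and define $\sigma_p$ by $G(x)=\ln\frac1{|x|}+\sigma_p+o(1)$ as $x\to0$. The threshold is
\begin{equation}\label{kappa}
\kappa_*:=\frac{C_p\,\ell}{\alpha_0^{p+1/2}},\qquad\ell:=\limsup_{s\to0^+}\frac{F(s)}{s^p},\qquad
C_p:=p\sqrt{p-1}\;2^{p-1}\e^{-1-p/2-2\sigma_p}.
\end{equation}
Lemma \ref{profile} gives $C_p\le\sqrt{p-1}\,\Gamma(p+1)/\e$ and $C_2=\e^{2\gamma_E-2}$, where $\gamma_E$ is Euler's constant.

\begin{Th}[Existence for \eqref{eq}]\label{thm:ex}
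Assume $(h_1)$, $(h_2)$ and one of the following:
\begin{itemize}
\item[i)] $f$ is subcritical and $\lambda>0$ is arbitrary;
\item[ii)] $f$ is critical, $\kappa(F)>\kappa_*$, and $\lambda>0$ is arbitrary;
\item[iii)] $f$ is critical and $\lambda$ is sufficiently large.
\end{itemize}
Then \eqref{eq} has a nontrivial, nonnegative, radially nonincreasing solution. It is positive if $p\ge2$ and compactly supported if $p<2$.
\end{Th}

For the converse we need some regularity of $f$:
\begin{itemize}
\item[$(h_3)$] $f$ is locally Lipschitz in $(0,\infty)$ and nondecreasing near $0$, the quotient $f(s)/s^{p-1}$ has a limit as $s\to0^+$, and $\gamma(s):=s\big(2\alpha_0s-f(s)/F(s)\big)$ has a finite limit $\gamma$ as $s\to\infty$.
\end{itemize}
The last requirement holds, for instance, if $F(s)=c\,s^{-\gamma}(\ln s)^a\e^{\alpha_0s^2}$ for large $s$.

\begin{Th}[Nonexistence for \eqref{eq}]\label{thm:non}
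Let $f$ be critical, assume $(h_1)$--$(h_3)$, and let $\kappa(F)<\kappa_*$. Then there is $\lambda_0>0$ such that, for $0<\lambda<\lambda_0$, equation \eqref{eq} has no nontrivial solution if $p\ge2$, and no nontrivial radial solution if $1<p<2$.
\end{Th}

\begin{Th}[The threshold case]\label{thm:thr}
For every $p>1$ there are two critical nonlinearities satisfying $(h_1)$--$(h_3)$ and $\lim_{s\to\infty}\Theta(s)=\kappa_*$ such that \eqref{eq} has a nontrivial radial solution for all $\lambda>0$ for the first, while the conclusion of Theorem \ref{thm:non} holds for the second.
\end{Th}

The obstruction in Theorem \ref{thm:non} comes entirely from the normalisation $\Phi=\Phi_u$. Following \cite{BRT}, we say that $(u,\Phi)$ solves \eqref{system} if the first equation holds when tested against $X$ and the second holds in $\mathcal S'(\R^2)$.

\begin{Th}[Existence for \eqref{system}]\label{thm:sys}
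Under $(h_1)$ and $(h_2)$ alone, \eqref{system} has a solution $(u,\Phi)$ with $u$ as in Theorem \ref{thm:ex}, $|\Phi|\le C\omega$, and $\Phi-\Phi_u$ constant. If $f$ is subcritical, or if $\kappa(F)>\kappa_*$, one can take $\Phi=\Phi_u$.
\end{Th}

\begin{Rem}\label{rem}
\begin{enumerate}
\item Theorem \ref{thm:ex} contains \cite[Theorem 1.2]{BRT}. Indeed, the assumptions made there imply $(h_1)$ and $(h_2)$, and integrating \eqref{BRT2} gives $F(s)\ge cs^{-2}\e^{\alpha_0s^2}$ for large $s$, so that $\kappa(F)=\infty$.
\item Let $p>2$, $q>0$ and
\[
F(s)=s^p(q+s^2)^{-q}\,\e^{s^2}.
\]
Then $f/F=p/s+2s^3/(q+s^2)$, hence $Ff'/f^2\ge1-1/p$. All assumptions of \cite{BRT} other than \eqref{BRT2} hold for every multiple of $f$, while \eqref{BRT2} requires $q\le1+p/2$. Our results show that \eqref{eq} has a nontrivial solution for all $\lambda>0$ \emph{if and only if} $q<p+\frac12$.
\item We do not give a finer criterion for the case $\kappa(F)=\kappa_*$, nor do we describe the full set of admissible $\lambda$ when $\kappa(F)<\kappa_*$. For $p<2$ we do not exclude nonradial solutions in Theorem \ref{thm:non}.
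\end{enumerate}
\end{Rem}

In place of Cerami sequences we use exact solutions of truncated problems in large discs. A pointwise Poho\v zaev identity bounds them without any condition like \eqref{BRT1}. The threshold results from a competition between a concentrating bubble and a tail of height $1/k$, where $k$ is the maximum of the function. If the bubble carries a fraction $\theta$ of $\int F(u)$, the best dilation gains an energy of order $k^{-2p}\e^{2\theta^2k^2}$, which has to exceed $k^{-2}$. This is the origin of the factor $\sqrt{\ln s}$.

Several of our tools are classical. Dilations are used for logarithmic functionals in \cite{DW,BRT}. Gluing a Liouville bubble to a Green function follows \cite{CC,IMNS}. The analysis of large radial solutions in the variable $\ln|x|$ follows \cite{AP,dFR}; see also \cite{Ma} for the flux correction in the local equation. Radial symmetry for $F(u)=u^2$ with a mass term was proved by moving planes in \cite{CW}.

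\medskip
\noindent\textbf{Overview.} Section \ref{sec:prel} collects the basic properties of solutions and constructs $G$. Section \ref{sec:var} sets up the variational problem and its truncations. Section \ref{sec:seq} bounds the approximating sequence and estimates the mountain pass level. Theorem \ref{thm:ex} is proved in Section \ref{sec:ex}, Theorems \ref{thm:non} and \ref{thm:thr} in Section \ref{sec:non}, and Theorem \ref{thm:sys} in Section \ref{sec:sys}.

\medskip
\noindent\textbf{Notation.} $B_R$ is the disc of radius $R$ centred at the origin, $\|\cdot\|_q$ is the $L^q$ norm, and $s^+=\max\{s,0\}$. The letters $c,C$ denote positive constants that may change from line to line, and $a\asymp b$ means $ca\le b\le Ca$. We put $\mu:=\lambda/2\pi$, and $2\pi/\alpha_0:=\infty$ if $\alpha_0=0$. Radial functions are regarded as functions of $t=\ln|x|$, and a prime denotes $\mathrm d/\mathrm dt$. In particular, $u(0)$ is the value of $u$ on the unit circle.

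\section{Functional space, radial solutions, and preliminaries}\label{sec:prel}

\subsection{The space $X$}
We use Moser's inequality \cite{Mo}: $\int_{B_1}\e^{4\pi v^2}\le C$ for all $v\in H^1_0(B_1)$ with $\|\nabla v\|_2\le1$. It implies that $\e^{\alpha v^2}\in L^1_\loc$ for all $v\in H^1_\loc(\R^2)$ and all $\alpha>0$.

\begin{Lem}\label{reg}
A nontrivial solution $u$ of \eqref{eq} is nonnegative, of class $C^1$, and tends to $0$ at infinity. It is positive if $p\ge2$. Moreover $\Phi_u\in C^1$, $|\Phi_u|\le C\omega$, and $\Phi_u\to-\infty$ at infinity. Conversely, a bounded $u\in X$ which satisfies \eqref{eq} in the sense of distributions is a solution.
\end{Lem}
\begin{proof}
Testing with $\min\{u,0\}$ gives $u\ge0$. The $H^1$ norm of $u$ on a disc of radius $2$ tends to $0$ as the centre goes to infinity. By Moser's inequality, $f(u)$ and $F(u)$ are therefore bounded in $L^q$ of every unit disc, uniformly in the centre, for each $q<\infty$. Together with $\omega F(u)\in L^1$, this gives the assertions on $\Phi_u$, and then $u\in W^{2,q}_\loc$. Outside a disc $u$ is subharmonic and belongs to $L^p$, so it tends to $0$. If $p\ge2$, then $f(u)\le Cu$ and the strong maximum principle applies.

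For the converse, note that $F(u)\le C|u|^p$ and $|\Phi_uf(u)|\le C\omega|u|^{p-1}$. Hence both sides of the weak formulation are continuous in $\varphi\in X$. Finally $C_c^\infty$ is dense in $X$: by truncation one may assume $\varphi$ bounded, so that $\varphi\in L^{\max\{p,2\}}$, and the usual cut-off and mollification apply.
\end{proof}

\subsection{Radial solutions}
For a radial $u\ge0$ with $\omega F(u)\in L^1$ we write $\Phi=\Phi_u$ and
\[
\rho(t):=2\pi\e^{2t}F(u(t)),\qquad m(t):=\int_{-\infty}^t\rho,\qquad M:=\intd F(u)\dd x,\qquad D(t):=\int_t^\infty(M-m).
\]
Note that $D(t)=\int_t^\infty(s-t)\rho(s)\dd s$. Newton's theorem gives $\Phi(t)=-\int\max\{s,t\}\rho(s)\dd s$. Hence
\begin{equation}\label{newton}
\Phi(t)=-Mt-D(t),\qquad\Phi'=-m,
\end{equation}
and, if $u$ is bounded,
\begin{equation}\label{V}
V(u):=\intd\Phi_uF(u)\dd x=\int_{-\infty}^0m^2\dd t-\int_0^\infty(M^2-m^2)\dd t.
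\end{equation}

Let $1<R\le\infty$ and $T:=\ln R$. A \emph{radial solution in $B_R$} is a nontrivial radial solution of \eqref{eq} if $R=\infty$. If $R<\infty$, it is a nontrivial, nonnegative radial $u\in C^1(\overline{B_R})$ which vanishes on $\partial B_R$ and, once extended by zero, satisfies \eqref{eq} in $B_R$. We put
\[
w:=-u',\qquad k:=\|u\|_\infty,\qquad\Phi_0:=\Phi(-\infty),\qquad g:=f/F.
\]
Then $w(-\infty)=0$ and, for $t<T$,
\begin{equation}\label{ode}
w'=\lambda\e^{2t}\Phi f(u),\qquad\text{that is,}\qquad w'=\mu\,\Phi\,g(u)\rho\quad\text{where }u>0.
\end{equation}

\begin{Lem}\label{radial}
Let $u$ be a radial solution in $B_R$.
\begin{itemize}
\item[(a)] $\Phi$ has exactly one zero $\bar t$, and $\bar t\le0$. The function $w$ is nonnegative, nondecreasing on $(-\infty,\bar t]$, and nonincreasing on $[\bar t,T)$.
\item[(b)] For $t<T$,
\begin{equation}\label{poho}
\frac{w^2}{2\mu}+\Phi\rho=2\int_{-\infty}^t\Phi\rho-\frac{m^2}2.
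\end{equation}
\item[(c)] Let $P:=\int_{-\infty}^{\bar t}\Phi\rho=\int_{-\infty}^{\bar t}m^2$ and $N:=\int_{\bar t}^\infty|\Phi|\rho$. Then
\[
V(u)=P-N=\frac{M^2}4+\frac{w(T^-)^2}{4\mu},
\]
and $w(T^-)=0$ if $R=\infty$.
\item[(d)] For $t\le\bar t$ one has $w^2\ge2\mu\Phi(2m-\rho)$. For $t\ge\bar t$ one has $w^2\ge2\mu|\Phi|\rho$ and $u\ge\sqrt\mu\,D$.
\end{itemize}
\end{Lem}
\begin{proof}
(a) If $\Phi_0\le0$, then $w\le0$. Thus $u$ is nondecreasing and tends to $0$ as $t\to T$, so $u\equiv0$. Hence $\Phi_0>0$. Since $\Phi(0)=-D(0)\le0$, there is a first zero $\bar t\le0$. On $(-\infty,\bar t]$ we have $w'\ge0$. On $[\bar t,T)$ the function $u$ is convex, nonnegative and tends to $0$, so $w\ge0$ there too. It follows that $u(-\infty)=k>0$, $m>0$, and $\Phi$ is strictly decreasing.

(b) Let $E$ be the left-hand side of \eqref{poho}. Since $\rho'=2\rho-2\pi\e^{2t}f(u)w$, we get $E'=(2\Phi-m)\rho$, and $E(-\infty)=0$.

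(c) The two expressions for $P$ agree by integration by parts. Let $t\to T$ in \eqref{poho}. If $R<\infty$, then $\rho(T)=0$. If $R=\infty$, then $w\to0$ and $\Phi\rho$ is integrable, so the limit of $E$ is $0$.

(d) Since $F(u)$ is nonincreasing,
\begin{equation}\label{concave}
m(s)\ge\e^{2(s-t)}m(t)\qquad\text{for }s\le t.
\end{equation}
Therefore $\int_{-\infty}^t\Phi\rho=\Phi m+\int_{-\infty}^tm^2\ge\Phi m+m^2/4$, and \eqref{poho} gives the first inequality. For $\bar t\le t<T$,
\[
\frac{w^2}{2\mu}-|\Phi|\rho=E(T^-)+\int_t^T(2|\Phi|+m)\rho\ge\frac{M^2-m^2}2\ge\frac{(M-m)^2}2.
\]
This gives the second inequality and $w\ge\sqrt\mu(M-m)$. Integrating over $(t,\infty)$ gives the third.
\end{proof}

\begin{Lem}\label{lower}
For each $k_0>0$ there is $c>0$, depending only on $k_0$ and on $f|_{[0,k_0]}$, such that every radial solution in $B_R$ with $k\le k_0$ satisfies $\lambda k^{2p-2}\ge c$.
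\end{Lem}
\begin{proof}
We have $\Phi_0=\intd\ln\frac1{|y|}F(u)\dd y\le\frac\pi2F(k)\le Ck^p$. Since $\bar t\le0$, \eqref{ode} gives $w\le C\lambda k^{2p-1}\min\{\e^{2t},1\}$. Hence, given $r>1$, we have $u\ge k/2$ in $B_r$ as soon as $\lambda k^{2p-2}$ is small enough. In that case
\[
0<\Phi_0\le\frac\pi2F(k)-F(k/2)\int_{1<|y|<r}\ln|y|\dd y.
\]
Since $F(k)\le CF(k/2)$, this is impossible for a suitable fixed $r$.
\end{proof}

\subsection{The limit profile}
\begin{Lem}\label{profile}
There is exactly one nonnegative, nonincreasing solution of
\[
G''=\e^{2t}G^{p-1}\ \text{ in }\R,\qquad G'(-\infty)=-1.
\]
The limit $\sigma_p:=\lim_{t\to-\infty}(G(t)+t)$ is finite. The translate $W(t):=G(t+\sigma_p)$ satisfies $W\ge(-t)^+$, $W(+\infty)=0$, and $|W+t|+|W'+1|=O(\e^t)$ as $t\to-\infty$. Moreover
\begin{equation}\label{Wint}
b_p:=\int_\R W^p\e^{2t}\dd t=\frac p4\,\e^{-2\sigma_p},\qquad\int_a^\infty W'^2\dd t=-a-\frac p4+o(1)\quad\text{as }a\to-\infty.
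\end{equation}
Finally, $C_p\le\sqrt{p-1}\,\Gamma(p+1)/\e$ and $C_2=\e^{2\gamma_E-2}$.
\end{Lem}
\begin{proof}
The functional
\[
\mathcal E(U):=\frac12\int_{-\infty}^0(U'+1)^2+\frac12\int_0^\infty U'^2-U(0)+\frac1p\int_\R|U|^p\e^{2t}
\]
is convex and lower semicontinuous. It is coercive because $p>1$ and $|U(0)|\le\|U\|_{L^p(0,1)}+\|U'\|_{L^2(0,1)}$. A minimiser $G$ solves $G''=\e^{2t}|G|^{p-2}G$ and is positive near $-\infty$. If it became negative, it would be concave and strictly decreasing from some point on, which contradicts $G'\in L^2(0,\infty)$. So $G\ge0$ is convex, with $G'(-\infty)=-1$ and $G'(+\infty)=0$.

For any solution as in the statement, $G''=O(|t|^{p-1}\e^{2t})$ at $-\infty$, which gives the asymptotics. The difference $z$ of two such solutions satisfies $(zz')'\ge z'^2$ and $zz'\to0$ at $\pm\infty$. Hence $z$ is constant, and the equation gives $z=0$.

Integrating $(\frac12G'^2-\frac1pG^p\e^{2t})'=-\frac2pG^p\e^{2t}$ gives $\int G^p\e^{2t}=p/4$. Multiplying the equation by $G$ then gives $\int_a^\infty G'^2=-a+\sigma_p-p/4+o(1)$. This proves \eqref{Wint}, and shows that $\mathcal E(G)=\frac14-\frac12(\sigma_p+\frac p4)$.

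If $\e^{-2b}=2^{1-p}\Gamma(p)$, then $\mathcal E((b-t)^+)=\frac14-\frac b2$. Hence $\sigma_p+p/4\ge b$, which is the bound on $C_p$. For $p=2$, $G$ is the Bessel function $K_0(|x|)$, so $\sigma_2=\ln2-\gamma_E$.
\end{proof}

\subsection{Consequences of the assumptions}\label{sec:cons}
\begin{enumerate}
\item[i)] If $\alpha_0>0$, the substitution $v=\sqrt{\alpha_0}\,u$ replaces $F$ by $F(\cdot/\sqrt{\alpha_0})$ and $\lambda$ by $\alpha_0\lambda$. It multiplies $\kappa(F)$ and $\kappa_*$ by the same factor $\alpha_0^{(p+1)/2}$, and it multiplies the energy by $\alpha_0$. We may therefore assume $\alpha_0=1$, in which case
\begin{equation}\label{kappa1}
\kappa_*=\sqrt{p-1}\;2^{p+1}\e^{-1-p/2}\,\ell\,b_p.
\end{equation}
\item[ii)] Since $F$ is increasing, $\Theta(s)\ge c_A\Theta(k)$ for $k\le s\le k+A/k$ and large $k$. Hence $\limsup\Theta=\infty$ implies $\kappa(F)=\infty$.
\item[iii)] Under $(h_3)$ we have $s\,\Theta'(s)/\Theta(s)\to p+1-\gamma$ as $s\to\infty$. Hence $\kappa(F)=\limsup\Theta$, and $\Theta\to0$ if $\gamma>p+1$.
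\end{enumerate}

\section{The variational framework}\label{sec:var}

The energy associated with \eqref{eq} is
\[
I_\lambda(u):=\frac12\|\nabla u\|_2^2-\frac\lambda2V(u).
\]
We need it only on bounded functions with compact support. A continuous map $\zeta:[0,1]\to H^1(\R^2)$ is an \emph{admissible path} if $\zeta(0)=0$, $I_\lambda(\zeta(1))<0$, and the functions $\zeta(\xi)$ are radial, nonnegative, uniformly bounded and supported in a fixed disc. The mountain pass level $c_\lambda$ is the infimum of $\max I_\lambda\circ\zeta$ over all admissible paths.

\begin{Lem}\label{level0}
One has $c_\lambda<\infty$ for all $\lambda>0$, and $c_\lambda\to0$ as $\lambda\to\infty$.
\end{Lem}
\begin{proof}
Fix a radial $\varphi\in C_c^\infty(B_{1/4})$ with $0\le\varphi\not\equiv0$. Then $V(\xi\varphi)\ge\ln2\,\big(\int F(\xi\varphi)\big)^2$. Since $F(s)/s\to\infty$, we get $I_\lambda(\xi\varphi)\to-\infty$ as $\xi\to\infty$. For fixed $\xi>0$ and large $\lambda$ we have $I_\lambda(\xi\varphi)<0$, and so $0\le c_\lambda\le\frac12\xi^2\|\nabla\varphi\|_2^2$.
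\end{proof}

Let $u\not\equiv0$ be radial, nonnegative, bounded and compactly supported. Then $V(u(\cdot/L))=L^4(V(u)-M^2\ln L)$, which is largest when $\ln L=V(u)/M^2-\frac14$. Write $\hat u:=u(\cdot/L)$ for this value of $L$. Then
\begin{equation}\label{Q}
V(\hat u)=\frac{Q(u)}4,\qquad I_\lambda(\hat u)=\frac12\|\nabla u\|_2^2-\frac\lambda8Q(u),\qquad Q(u):=M^2\exp\Big(\frac{4V(u)}{M^2}-1\Big).
\end{equation}
We have $V(u)/M^2\le\frac\pi2\|F(u)\|_\infty/M$. By $(h_1)$, the dilation factor of $\xi u$ is therefore bounded for $0<\xi\le1$. Consequently, for $u\in H^1$, the map $\xi\mapsto\widehat{\xi u}$ extends by $0$ to a continuous path on $[0,1]$, which is admissible if $I_\lambda(\hat u)<0$.

We now truncate both the nonlinearity and the domain. Let
\[
f_n(s):=f(s)\ \text{ for }s\le n,\qquad f_n(s):=f(n)\sqrt{s/n}\ \text{ for }s\ge n.
\]
Let $F_n$, $V_n$ and $I_{\lambda,n}$ be the corresponding primitive and functionals. Each $f_n$ satisfies $(h_1)$ and $(h_2)$. Moreover, $f_n(s)\to\infty$ and $F_n(s)/s\to\infty$ as $s,n\to\infty$, and for every $\alpha>\alpha_0$
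\begin{equation}\label{fn}
f_n(s)+F_n(s)\le C_\alpha\e^{\alpha s^2},\qquad\text{with $C_\alpha$ independent of }n.
\end{equation}

\begin{Lem}\label{approx}
Let $\bar c>c_\lambda$. For all large $n$, the equation with nonlinearity $f_n$ has a radial solution $u_n$ in $B_n$ with $I_{\lambda,n}(u_n)\le\bar c$.
\end{Lem}
\begin{proof}
The functional $V_n$ is of class $C^1$, with compact derivative, on the radial subspace of $H^1_0(B_n)$. Also
\[
|V_n(u)|\le C_n\|F_n(u)\|_2^2\le C_n\big(\|\nabla u\|_2^{2p}+\|\nabla u\|_2^3\big),
\]
so $I_{\lambda,n}(u)\ge\frac14\|\nabla u\|_2^2$ near $0$. The function $\frac32F_n(s)-sf_n(s)$ is constant for $s\ge n$, hence bounded. The potential generated by $F_n(u)$ has $L^1(B_n)$ norm at most $C_n\|F_n(u)\|_1$. Therefore
\[
3I_{\lambda,n}(u)-I_{\lambda,n}'(u)[u]\ge\tfrac12\|\nabla u\|_2^2-C_n\big(1+\|\nabla u\|_2^{3/2}\big),
\]
and the Palais--Smale condition follows.

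Take an admissible path on which $I_\lambda<\bar c$. For large $n$ it lies in $H^1_0(B_n)$, and $I_{\lambda,n}=I_\lambda$ along it. The mountain pass theorem \cite{AR} gives a critical point $u_n$ at a level in $(0,\bar c]$. By rotation invariance it solves the equation in $B_n$. It is regular, and testing with its negative part shows that $u_n\ge0$.
\end{proof}

\section{Analysis of the approximating sequence}\label{sec:seq}

We attach the index $n$ to the quantities of Section \ref{sec:prel} computed for $u_n$ and $f_n$. The following bound plays the role of the Ambrosetti--Rabinowitz condition.

\begin{Lem}\label{mass}
The sequence $M_n$ is bounded.
\end{Lem}
\begin{proof}
Fix $s_1$ such that $f_n\ge1$ on $[s_1,\infty)$ for all large $n$, and drop the index $n$ from the solution. We claim that
\begin{equation}\label{Mu}
M\le C(1+u(-4)).
\end{equation}
If $\bar t\le-1$, then $\Phi(-1)\le0$. By \eqref{newton} this means $D(-1)\ge M$, so $u(-1)\ge\sqrt\mu M$ by Lemma \ref{radial}(d). If $m(1)\le M/2$, then $D(0)\ge M/2$, and likewise $u(0)\ge\sqrt\mu M/2$. In both cases \eqref{Mu} holds.

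Suppose now that $\bar t>-1$ and $m(1)>M/2$. By \eqref{concave}, $m\ge cM$ on $[-4,1]$, and so $\Phi(t)\ge\int_{-2}^{-1}m\ge cM$ for $t\le-2$. If $u(-3)\ge s_1$, then \eqref{ode} gives $w\ge cM$ on $[-4,-3]$. If $u(-3)<s_1$, then $\rho\le2\pi F(s_1)$ on $[-3,-2]$. In that case either $M\le C$, or $2m-\rho\ge m$ on $[-3,-2]$ and Lemma \ref{radial}(d) gives $w\ge cM$ there. This proves \eqref{Mu}.

Finally, $\pi\e^{-8}F_n(u(-4))\le M\le C(1+u(-4))$. Since $F_n(s)/s\to\infty$ as $s,n\to\infty$, $u(-4)$ is bounded, and hence so is $M$.
\end{proof}

\begin{Lem}\label{conv}
We have
\begin{equation}\label{energy}
\|\nabla u_n\|_2^2\le2\bar c+\frac\lambda4M_n^2+o(1).
\end{equation}
Along a subsequence, $u_n\to u$ locally uniformly in $\R^2\setminus\{0\}$ and $\omega F_n(u_n)\to\omega F(u)$ in $L^1(\R^2)$. The limit $u$ is a radially nonincreasing, possibly trivial, solution of \eqref{eq}.
\end{Lem}
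\begin{proof}
By monotonicity, $\pi\e^{2t}F_n(u_n(t))\le M_n\le C$. Hence, for fixed $t$ and large $n$,
\[
u_n(t)\le F^{-1}(C\e^{-2t}).
\]
By convexity, $w_n(T_n^-)\ln n\le u_n(0)\le C$. Lemma \ref{radial}(c) then gives $V_n(u_n)=M_n^2/4+o(1)$, and \eqref{energy} follows. In particular $\int w_n^2\dd t$ is bounded, so a subsequence of $u_n$ converges locally uniformly in $t$.

For $t\ge0$, Lemma \ref{radial}(d) gives
\[
\limsup_n\int_{2t}^\infty s\rho_n(s)\dd s\le2\limsup_nD_n(t)\le CF^{-1}(C\e^{-2t}),
\]
and the right-hand side tends to $0$ as $t\to\infty$. By \eqref{V},
\[
|t|\,m_n(t)^2\le\int_{-\infty}^0m_n^2\le V_n(u_n)+2M_nD_n(0)\le C\qquad\text{for }t<0.
\]
So no mass is lost at infinity or at the origin, and $\omega F_n(u_n)\to\omega F(u)$ in $L^1$.

By \eqref{newton}, $\Phi_n\to\Phi_u$ locally uniformly in $t$. Hence $u$ solves \eqref{eq} in $\R^2\setminus\{0\}$. Since $u\in H^1_\loc(\R^2)$, we have $\Phi_uf(u)\in L^q_\loc(\R^2)$ for all $q<\infty$. A point has zero capacity, so the equation holds in $\R^2$ and $u$ is bounded. Then $u^p\le CF(u)$, so $u\in X$, and Lemma \ref{reg} applies.
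\end{proof}

\subsection{Mountain pass level estimate in the critical case}

\begin{Lem}\label{level}
Let $\alpha_0>0$, $\kappa(F)>\kappa_*$ and $\lambda>0$. There is an admissible path along which $V\ge0$ and $I_\lambda<2\pi/\alpha_0$. In particular $c_\lambda<2\pi/\alpha_0$.
\end{Lem}
\begin{proof}
We assume $\alpha_0=1$. Fix $\kappa\in(\kappa_*,\kappa(F))$, and then $\eta\in(0,\frac14)$ and $d_1>0$ such that
\[
\vartheta:=(\kappa/\kappa_*)^2\e^{-18\eta}>1,\qquad(p-1)\e^{4d_1}\ge p.
\]
For large $k$ put $K:=k^2/2$, $\tau:=t+K$, $e_0:=(p+2)/4$, and
\[
Z(t):=\Big(W(t)-\eta-\tfrac12\ln(1+\e^{-2\tau})\Big)^+,\qquad v_d:=\frac2k\Big(1+\frac{e_0+d}{2K}\Big)Z,\qquad d\in[-\eta,d_1].
\]
Then $Z$ is bounded, $0\le Z\le W$, and the support of $Z$ lies in a disc independent of $k$. All estimates below are uniform in $d$.

\smallskip
\noindent\textbf{Step 1.} \emph{The Dirichlet energy.} We have $Z'^2\le(W'+(1+\e^{2\tau})^{-1})^2$. We split the integral at $t=-K/2$ and use Lemma \ref{profile}:
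\[
\int_\R Z'^2\le\int_{-\infty}^{K/2}\frac{\e^{4\tau}\dd\tau}{(1+\e^{2\tau})^2}+\int_{-K/2}^\infty W'^2\dd t+o(1)=\Big(\frac K2-\frac12\Big)+\Big(\frac K2-\frac p4\Big)+o(1)=K-e_0+o(1).
\]
Hence
\begin{equation}\label{dir}
\frac12\|\nabla v_d\|_2^2=\pi\int_\R v_d'^2\le2\pi\Big(1+\frac{d+o(1)}K\Big).
\end{equation}

\noindent\textbf{Step 2.} \emph{The masses of the bubble and of the tail.} Fix $\tau_0$ with $2\int_{-\tau_0}^{\tau_0}\e^{2\tau}(1+\e^{2\tau})^{-2}\dd\tau>\e^{-\eta}$. For $|\tau|\le\tau_0$ we have $Z=K-\eta-\frac12\ln(1+\e^{2\tau})+o(1)$, and so
\[
v_d^2=k^2+2e_0+2d-4\eta-2\ln(1+\e^{2\tau})+o(1).
\]
In particular $|v_d-k|\le A/k$ there, for a fixed $A$. From now on $k\to\infty$ along a sequence such that $\Theta\ge\kappa$ on $[k-A/k,k+A/k]$. Such a sequence exists because $\kappa<\kappa(F)$. With $m$ and $M$ computed for $v_d$, we obtain
\begin{equation}\label{bub}
m(\tau_0-K)\ge\pi\kappa\,\e^{1+p/2+2d-5\eta}\,k^{-p-1}\sqrt{\ln k}.
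\end{equation}
Next fix $\delta>0$ with $F(s)\le\e^{\eta/2}\ell s^p$ on $[0,\delta]$. For large $k$,
\[
\int_{\{v_d\le\delta\}}F(v_d)\dd x\le M_0:=2\pi\e^\eta\ell\,b_p\,(2/k)^p.
\]
Also $M\ge ck^{-p}$, because $Z\ge\frac12$ on $[-2,-1]$.

\smallskip
\noindent\textbf{Step 3.} \emph{The interaction.} The supports are uniformly bounded, so \eqref{V} gives $V(v_d)\ge\int_{-\infty}^0m^2-CM^2$. We claim that
\begin{equation}\label{VM}
\frac{4V(v_d)}{M^2}\ge2(p-1)\,\vartheta\,\e^{4(d+\eta)}\ln k-C.
\end{equation}
If $M\le\e^\eta M_0$, then \eqref{bub} and \eqref{kappa1} give
\[
\frac{m(t)}M\ge\frac\kappa{\kappa_*}\sqrt{p-1}\;\e^{2d-7\eta}\,\frac{\sqrt{\ln k}}k\qquad\text{for }t\ge\tau_0-K,
\]
and \eqref{VM} follows by integration. If $M>\e^\eta M_0$, then the set $\{v_d>\delta\}$ carries a mass of at least $(1-\e^{-\eta})M$. Since $v_d\le3W/k$, this set lies in $\{t<-ck\}$. Hence $V(v_d)/M^2\ge ck-C$, and \eqref{VM} holds again.

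\smallskip
\noindent\textbf{Step 4.} \emph{The path.} By \eqref{VM} and $M\ge ck^{-p}$,
\[
Q(v_d)\ge c\,k^{-2+2(p-1)(\vartheta-1)}\quad\text{for all }d\in[-\eta,d_1],\qquad Q(v_{d_1})\ge c\,k^{2p(\vartheta-1)}.
\]
By \eqref{Q} and \eqref{dir}, for large $k$ we get $I_\lambda(\hat v_d)<2\pi$ for all $d\in[-\eta,d_1]$, and $I_\lambda(\hat v_{d_1})<0$. For $0<\xi\le1$ we also have
\[
I_\lambda(\widehat{\xi v_{-\eta}})\le\tfrac12\|\nabla v_{-\eta}\|_2^2<2\pi.
\]
All the $v_d$ are multiples of $Z$, so $\xi\mapsto\widehat{\xi v_{d_1}}$ is the required path.
\end{proof}

\section{Existence in the critical and subcritical case: Proof of Theorem \ref{thm:ex}}\label{sec:ex}

By Lemmas \ref{level0} and \ref{level}, we have $c_\lambda<2\pi/\alpha_0$ in each of the cases i)--iii). The theorem therefore follows from the next statement.

\begin{Prop}\label{crit}
If $c_\lambda<2\pi/\alpha_0$, then \eqref{eq} has a solution with the properties listed in Theorem \ref{thm:ex}.
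\end{Prop}
\begin{proof}
Fix $\bar c\in(c_\lambda,2\pi/\alpha_0)$, and let $u_n$ and $u$ be given by Lemmas \ref{approx} and \ref{conv}. Suppose that $u\equiv0$. Then $M_n\to0$ and $u_n(0)\to0$, and \eqref{energy} gives
\[
\limsup_n\|\nabla u_n\|_2^2\le2\bar c<4\pi/\alpha_0.
\]
We apply Moser's inequality to $u_n-u_n(0)\in H^1_0(B_1)$. By \eqref{fn}, $f_n(u_n)$ and $F_n(u_n)$ are bounded in $L^q(B_1)$ for some $q>1$. They tend to $0$ almost everywhere, so
\[
\Phi_{0,n}\le\int_{B_1}\ln\tfrac1{|y|}\,F_n(u_n)\dd y\to0,\qquad
k_n\le u_n(0)+\mu\,\Phi_{0,n}\int_{B_1}\ln\tfrac1{|y|}\,f_n(u_n)\dd y\to0.
\]
This contradicts Lemma \ref{lower}. Hence $u\not\equiv0$.

If $p\ge2$, then $u>0$ by Lemma \ref{reg}. If $p<2$, the inequality $w^2\ge2\mu|\Phi|\rho$ gives $-\partial_ru\ge cu^{p/2}$ for large $r=|x|$. Hence $u$ vanishes outside a disc.
\end{proof}

\section{Nonexistence: Proof of Theorems \ref{thm:non} and \ref{thm:thr}}\label{sec:non}

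In this section $(h_1)$--$(h_3)$ hold and $\alpha_0=1$.

\subsection{Radial symmetry}
\begin{Lem}\label{sym}
If $p\ge2$, every nontrivial solution of \eqref{eq} is radial about some point.
\end{Lem}
\begin{proof}
By Lemma \ref{reg} and elliptic regularity, $u$ is positive and of class $C^2$. Choose $R_0$ so large that, outside $B_{R_0}$, we have $\Phi\le-1$ and $f$ is nondecreasing on $[0,u(x)]$. There $\Delta u\ge cu^{p-1}$.

Let $\nu:=4/(2p-3)$, so that $\nu(p-2)<2<\nu(p-1)$. After enlarging $R_0$, the function $A|x|^{-\nu}$ is a supersolution of $\Delta v=cv^{p-1}$ outside $B_{R_0}$ for every $A\ge1$. By comparison $u\le C|x|^{-\nu}$, and hence
\[
\phi(x):=\max_{[0,u(x)]}f=o(|x|^{-2})\qquad\text{as }|x|\to\infty.
\]

Let $\Sigma_a:=\{x_1>a\}$, and let $x^a$ be the reflection of $x$ across $\partial\Sigma_a$. Put $u_a(x):=u(x^a)$, $\Phi_a(x):=\Phi(x^a)$ and $z_a:=(u-u_a)^+\chi_{\Sigma_a}\in X$. In $\Sigma_a$,
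\begin{equation}\label{refl}
\Phi(x)-\Phi_a(x)=\int_{\Sigma_a}\mathcal G_a(x,y)\big(F(u)-F(u_a)\big)\dd y,\qquad\mathcal G_a(x,y):=\ln\frac{|x^a-y|}{|x-y|}>0.
\end{equation}
Here $\mathcal G_a/2\pi$ is the Green function of $\Sigma_a$. Hardy's inequality $\int(x_1-a)^{-2}v^2\le4\int|\nabla v|^2$, for $v$ vanishing on $\partial\Sigma_a$, gives by duality
\[
\iint\mathcal G_a(x,y)\psi(x)\psi(y)\dd x\dd y\le8\pi\int(x_1-a)^2\psi^2.
\]
On $\{z_a>0\}$ we have $f(u_a)\le\phi$ and $F(u)-F(u_a)\le\phi z_a$. Testing the difference of the equations for $u$ and $u_a$ with $z_a$, we obtain
\begin{align*}
\int|\nabla z_a|^2&=\lambda\int(\Phi-\Phi_a)f(u_a)z_a+\lambda\int\Phi\big(f(u)-f(u_a)\big)z_a\\
&\le8\pi\lambda\int(x_1-a)^2\phi^2z_a^2+C\int_{B_{R_0}}z_a^2,
\end{align*}
uniformly for $a$ bounded from below. Indeed, the second integrand in the first line is nonpositive outside $B_{R_0}$, and inside we use that $f$ is locally Lipschitz.

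By the decay of $\phi$ and Hardy's inequality, the contribution from the exterior of a large disc $B_{R_1}$ is absorbed by the left-hand side. The H\"older and Sobolev inequalities then give
\[
\int|\nabla z_a|^2\le C\,|\{z_a>0\}\cap B_{R_1}|^{1/2}\int|\nabla z_a|^2.
\]
So $z_a\equiv0$ whenever this measure is small, and in particular for large $a$. Let $a_0$ be the smallest number such that $z_a\equiv0$ for all $a\ge a_0$. It is finite because $u$ is positive and tends to $0$.

Suppose that $u\not\equiv u_{a_0}$. Then $\Phi<\Phi_{a_0}$ in $\Sigma_{a_0}$ by \eqref{refl}. At a point of $\Sigma_{a_0}$ where $u=u_{a_0}$ we would have $\Delta(u-u_{a_0})>0$, which is impossible at a maximum. Thus $u<u_{a_0}$ in $\Sigma_{a_0}$, and the above measure tends to $0$ as $a\to a_0$. This contradicts the definition of $a_0$.

Hence $u$ has an axis of symmetry in every direction. All these axes pass through the barycentre of $\{u>\frac12\max u\}$, so $u$ is radial about that point.
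\end{proof}

\subsection{Blow-up analysis}
\begin{Prop}\label{blow}
Let $u_n$ be nontrivial radial solutions of \eqref{eq} with parameters $\lambda_n$. Suppose that $\lambda_n$ is bounded, $k_n=\|u_n\|_\infty\to\infty$, and $\Theta(k_n)$ is bounded. Then
\[
\liminf_{n\to\infty}\Theta(k_n)\ge\kappa_*\,\e^{(p+1-\gamma)/2}.
\]
The nonlinearity may also depend on $n$, provided that it is fixed on some interval $[0,s_0]$ and that $|\gamma(s)-\gamma|\le\eps(s)$ for $s\ge s_0$, with $\gamma$ fixed and with a fixed bounded function $\eps(s)\to0$.
\end{Prop}
\begin{proof}
We pass to a subsequence along which the lower limit is a limit, and drop the index $n$. Put $K:=k^2/2$ and $h(s):=F(s)\e^{-s^2}$. Then $g(s)=2s-\gamma(s)/s$ and $s^{-C}\le h(s)\le s^C$ for large $s$. Only these facts and the behaviour of $f$ on a bounded interval will be used, which accounts for the last assertion.

Define the position $t_b$ and the mass $m_b$ of the bubble, and two further quantities, by
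\[
\lambda\Phi_0f(k)g(k)\e^{2t_b}=8,\qquad m_b:=\pi\e^{2t_b}F(k),\qquad\beta:=\frac{m_b}{\Phi_0},\qquad\Pi:=\Phi_0m_b=\frac{m_b^2}\beta.
\]
Then
\begin{equation}\label{Pi}
\mu\Pi=4g(k)^{-2}=(1+o(1))k^{-2}.
\end{equation}
Let $\tau:=t-t_b$ and $y(\tau):=g(k)(k-u(t))$. We have $m\le m_b\e^{2\tau}$, $y'=g(k)w$, and
\begin{equation}\label{y}
y''=8\e^{2\tau}\frac{\Phi f(u)}{\Phi_0f(k)}=4\,\frac\Phi{\Phi_0}\,\frac{g(u)}{g(k)}\,\frac\rho{m_b}.
\end{equation}
Since $f\le Cf(k)$ on $[0,k]$, both $y$ and $y'$ lie between $0$ and $C\e^{2\tau}$. Hence, uniformly for $\tau$ bounded from above,
\begin{equation}\label{core}
k-u=O(1/k),\qquad g(u)=2k(1+o(1)),\qquad\rho=2m_b\e^{2\tau-y}(1+o(1)).
\end{equation}

\smallskip
\noindent\textbf{Step 1.} \emph{We have $\beta\to0$.}

Suppose that $\beta\ge c$ along a subsequence. By \eqref{core}, $m(t_b)\ge cm_b\ge c\Phi_0$, so $\bar t\le t_b+C$. Therefore $\rho\asymp\e^{2t}F(k)$ on $(-\infty,\bar t]$, and $P\le Cm(\bar t)^2$. By \eqref{ode} and \eqref{poho},
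\[
w(\bar t)=2k\mu P(1+o(1)),\qquad w(\bar t)^2=\mu\big(4P-m(\bar t)^2\big).
\]
Dividing, we get $\max w=w(\bar t)\le(1-c)\,2/k$. Since $u(\bar t)=k-o(1)$, it follows that $u\ge1$ up to the time $\bar t+(1+c)K$, for some $c>0$. Thus $M\ge c\,\e^{2\bar t+(1+c)k^2}$. But Lemma \ref{radial}(c) gives $M\le2\sqrt P\le C\e^{2\bar t}F(k)\le k^C\e^{2\bar t+k^2}$, a contradiction.

\smallskip
\noindent\textbf{Step 2.} \emph{The bubble.}

By Step 1, $\Phi/\Phi_0\to1$ uniformly for $\tau$ bounded from above. By \eqref{y} and \eqref{core}, $y$ converges in $C^1_\loc$ to the solution of $y''=8\e^{2\tau-y}$ with $y=O(\e^{2\tau})$ at $-\infty$. That is,
\[
y\to2\ln(1+\e^{2\tau}),\qquad\frac\rho{m_b}\to\frac{2\e^{2\tau}}{(1+\e^{2\tau})^2}.
\]
Let $t_1$ be defined by $u(t_1)=3k/4$, and fix a large $\tau_0$. For large $n$ we have $|y'-4|<\frac14$, $\rho\le3m_b\e^{-2\tau_0}$ and $m\le2m_b$ at $\tau=\tau_0$. As long as $|y'-4|\le\frac12$ and $t\le t_1$, we have $\rho'/\rho=2-y'g(u)/g(k)\le-\frac12$. Consequently $m\le Cm_b$ and
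\begin{equation}\label{dom}
\rho\le3m_b\e^{-\tau/2},\qquad|\Phi|\le C\Phi_0(1+\tau),\qquad|y''|\le C(1+\tau)\e^{-\tau/2},
\end{equation}
with $C$ independent of $\tau_0$. For $\tau_0$ large, the last bound keeps $|y'-4|$ strictly below $\frac12$. Hence \eqref{dom} holds up to $t_1$, and $K/5\le t_1-t_b\le K/3$.

We may now use dominated convergence on $(-\infty,t_1]$. With $P_1:=\int_{-\infty}^{t_1}\Phi\rho$ we find
\begin{equation}\label{lim}
\frac{m(t_1)}{m_b}\to1,\qquad\frac{P_1}\Pi\to1,\qquad\frac1\Pi\int_{-\infty}^{t_1}|\Phi|\rho\to1,\qquad\frac1\Pi\int_{-\infty}^{t_1}y\,\Phi\rho\to\int_0^\infty\frac{2\ln(1+s)}{(1+s)^2}\dd s=2.
\end{equation}
Let $w_1:=w(t_1)$. We insert $g(u)=2k-2y/g(k)-\gamma(u)/u$ into \eqref{ode}, and we use \eqref{poho}, where $\Phi\rho(t_1)/\Pi$ is exponentially small in $K$. This gives
\[
w_1=2k\mu P_1\Big(1-\frac{\gamma+2+o(1)}{4K}\Big),\qquad w_1^2=4\mu P_1\Big(1-\frac\beta4(1+o(1))+o(1/K)\Big).
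\]
Dividing, we get $w_1=\frac2k(1+o(1))$ and, more precisely,
\begin{equation}\label{flux}
\frac k{w_1}=K-\frac{\gamma+2}4+\frac{\beta K}4(1+o(1))+o(1).
\end{equation}

Let $t_*:=t_1+u(t_1)/w_1$ be the zero of the tangent line to $u$ at $t_1$. Then $t_*-t_1=(\frac34+o(1))K$. By \eqref{dom} and dominated convergence,
\[
\frac k{w_1}-(t_*-t_b)=\int_{-\infty}^{t_1}\Big(\frac w{w_1}-\chi_{\{\tau>0\}}\Big)\dd t\to\int_\R\Big(\frac{\e^{2\tau}}{1+\e^{2\tau}}-\chi_{\{\tau>0\}}\Big)\dd\tau=0.
\]
Since $m_b=\pi h(k)\e^{2t_b+2K}$, we conclude from \eqref{flux} that
\begin{equation}\label{mb}
m_b=\pi h(k)\exp\Big(2t_*+\frac{\gamma+2}2-\frac{\beta K}2(1+o(1))+o(1)\Big).
\end{equation}

\smallskip
\noindent\textbf{Step 3.} \emph{The neck.} We claim that
\begin{equation}\label{neck}
\beta K\ge1-o(1),\qquad P\le(1+o(1))\Pi,\qquad\max w\le(1+o(1))w_1,\qquad\int_{t_1}^{t_*}(w-w_1)^+=o(w_1).
\end{equation}

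Suppose first that $\bar t\le t_1$. Then $\Phi_0=\int_{-\infty}^{\bar t}m\le m_bK$, and the bound on $P$ follows from \eqref{lim}. Moreover $w\le w_1$ on $[t_1,\infty)$, and $w(\bar t)=2k\mu P(1+o(1))$ by dominated convergence. So \eqref{neck} holds.

Suppose now that $\bar t>t_1$. Then $\Phi_0\ge\int_{-\infty}^{t_1}m\ge cm_bK$, that is, $\beta K\le C$. By \eqref{flux} and \eqref{mb},
\[
2/w_1=k+O(1/k),\qquad t_*-t_b=K+O(1),\qquad m_b\asymp h(k)\e^{2t_*}.
\]
By concavity, $0\le u\le w_1(t_*-t)$ on $[t_1,\bar t]$. Hence $\bar t\le t_*$, and $\e^{2t}\le C\e^{2t_*-ku}$ on that interval. Since $u\le3k/4$ there, we obtain
\[
\e^{2t}\big(f(u)+F(u)\big)\le k^Cm_b\,\e^{-ku/4}\le k^{-10}m_b\qquad\text{as long as }u\ge\delta:=\frac{C_1\ln k}k,
\]
for a suitably large constant $C_1$. Let $t_2$ be the last time in $[t_1,\bar t]$ at which $u\ge\delta$. Since $t_2-t_1\le K$, \eqref{Pi} gives
\begin{equation}\label{t2}
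m(t_2)=(1+o(1))m_b,\qquad\int_{t_1}^{t_2}\Phi\rho=o(\Pi),\qquad w(t_2)-w_1\le Ck^{-10}.
\end{equation}

On $[t_2,\bar t]$, if this interval is not a point, we have $u\le\delta$ and $t\le0$. Hence in all cases $m(t)\le m(t_2)+C\delta^p\e^{2t}$ for $t\le\bar t$, and
\[
\Phi_0=\int_{-\infty}^{\bar t}m\le(1+o(1))m_bK+C\delta^p.
\]
On the other hand $\Phi_0^2=\Pi/\beta\ge cK\Pi\ge c$, because $\lambda$ is bounded. The first inequality in \eqref{neck} follows. If $t_2=\bar t$, the other three follow from \eqref{lim} and \eqref{t2}.

If $t_2<\bar t$, then $\delta=u(t_2)\ge w_1(t_*-t_2)-Ck^{-8}$, so $t_*-t_2\le C\ln k$. Also $(\lambda m_b)^2=\lambda\beta\cdot\lambda\Pi\le Ck^{-4}$. Therefore, on $[t_2,\bar t]$,
\[
0\le\lambda\Phi\le\lambda\,m(\bar t)(t_*-t_2)\le C(k^{-2}+\delta^p)\ln k\le Ck^{-1-\eps}
\]
for some $\eps>0$, since $p>1$. It follows that
\[
w(\bar t)-w(t_2)\le Ck^{-1-\eps},\qquad\lambda\int_{t_2}^{\bar t}\Phi\rho\le Ck^{-1-\eps}\delta^p=o(k^{-2})=o(\lambda\Pi).
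\]
Together with \eqref{t2} and $t_*-t_2\le C\ln k$, this proves \eqref{neck}.

\smallskip
\noindent\textbf{Step 4.} \emph{The position of the tail.}

The function $\e^{-x}/x$ is decreasing on $(0,\infty)$. So \eqref{mb} and $\beta K\ge1-o(1)$ give
\begin{equation}\label{Piup}
\Pi=\frac{m_b^2}\beta\le(1+o(1))\,\pi^2\e^{\gamma+1}Kh(k)^2\e^{4t_*}=(1+o(1))\,\frac{\pi^2}2\,\e^{\gamma+1}\,\Theta(k)^2\,\frac{\ln k}{k^{2p}}\,\e^{4t_*}.
\end{equation}
Since $\Theta(k)$ is bounded and $\Pi\ge ck^{-2}$, we obtain
\begin{equation}\label{tstar}
t_*\ge\Big(\frac{p-1}2-o(1)\Big)\ln k.
\end{equation}

\smallskip
\noindent\textbf{Step 5.} \emph{The mass of the tail.} We claim that, along a subsequence, for each $b\in(0,b_p)$ there is $A>0$ such that
\begin{equation}\label{tail}
M_A:=\int_{t_*-A}^\infty\rho\ge2\pi\ell\,b\,w_1^p\,\e^{2t_*}\qquad\text{for large }n.
\end{equation}

Put $U_n(s):=u(t_*+s)/w_1$. By \eqref{neck}, $-1-o(1)\le U_n'\le0$ and $U_n(s)\ge(-s)^+-o(1)$, locally uniformly in $s$. If $U_n(0)\to\infty$ along a subsequence, then eventually $U_n\ge1$ on any given interval $[0,S]$, and \eqref{tail} is immediate. Otherwise, along a subsequence, $U_n\to U$ locally uniformly, with $U\ge(-s)^+$ and $-1\le U'\le0$.

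By \eqref{newton}, $|\Phi(t_*)|\ge Mt_*$ and $|\Phi'|\le M$. Since $t_*\to\infty$, we get $\Phi(t_*+s)/\Phi(t_*)\to1$ locally uniformly. Also $f(s)/s^{p-1}\to p\ell$ as $s\to0^+$. Hence, locally uniformly,
\[
U_n''=a_n(1+o(1))\,\e^{2s}U_n^{p-1},\qquad a_n:=p\ell\lambda\,w_1^{p-2}\e^{2t_*}|\Phi(t_*)|.
\]
Integrating over $[-2,-1]$ shows that $a_n$ is bounded. So, along a subsequence, $U''=a\e^{2s}U^{p-1}$ for some $a\ge0$.

The function $U(s)+s$ is nonnegative and nondecreasing, so it has a limit $s_*\ge0$ at $-\infty$. By convexity $U'(-\infty)=-1$. Since $U\ge0$, it cannot be affine, so $a>0$. By the uniqueness in Lemma \ref{profile}, $U$ is a translate of $W$, namely $U=W(\cdot-s_*)$. Thus $\int_\R U^p\e^{2s}=\e^{2s_*}b_p\ge b_p$. Since $F(s)/s^p\to\ell$, \eqref{tail} follows by Fatou's lemma.

\smallskip
\noindent\textbf{Step 6.} \emph{Conclusion.}

For $t\ge t_*-A$ we have $-\Phi(t)\ge Mt\ge M_A(t_*-A)$. By \eqref{neck} and Lemma \ref{radial}(c),
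\[
(1+o(1))\Pi\ge P\ge N\ge(t_*-A)M_A^2.
\]
We insert \eqref{Piup}, \eqref{tstar}, \eqref{tail} and $w_1=\frac2k(1+o(1))$. The factors $k^{-2p}\e^{4t_*}\ln k$ cancel, and we are left with
\[
\e^{\gamma+1}\Theta(k)^2\ge(1-o(1))\,(p-1)\,4^{p+1}\ell^2b^2.
\]
Letting $n\to\infty$ and then $b\to b_p$, the assertion follows from \eqref{kappa1}.
\end{proof}

\subsection{Conclusion of the proofs}
\begin{proof}[Proof of Theorem \ref{thm:non}]
By Lemma \ref{sym} and translation invariance, it suffices to consider radial solutions. By Section \ref{sec:cons}, $\limsup\Theta=\kappa(F)<\kappa_*$, and $\Theta\to0$ if $\gamma>p+1$. In either case
\[
\limsup_{s\to\infty}\Theta(s)<\kappa_*\e^{(p+1-\gamma)/2}.
\]
By Proposition \ref{blow}, the radial solutions with $\lambda\le1$ are uniformly bounded. Lemma \ref{lower} then bounds $\lambda$ from below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thr}]
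Fix a smooth $F_0$ on $(0,\infty)$ with $F_0'>0$ and $F_0(s)=s^p$ near $0$, whose function $\Theta$, computed with $\alpha_0=1$, equals $\kappa_*/\e$ on $[s_0,\infty)$ for some large $s_0$. Let $\mathcal F$ be the class of functions $F=F_0\e^\psi$, where $\psi\in C^2$ vanishes on $[0,s_0]$ and $|\psi'(s)|\le1/(s\ln s)$ for $s\ge s_0$.

Every $F\in\mathcal F$ satisfies $(h_1)$--$(h_3)$ with $\alpha_0=\ell=1$ and $\gamma=p+1$. For $s\ge s_0$ we have $|\gamma(s)-\gamma|\le2/\ln s$ and $\Theta=\kappa_*\e^{\psi-1}$. Since $1/(s\ln s)$ is not integrable at infinity, $\psi$ can move monotonically from any constant value to any other.

For the first example we construct $\psi_j$ inductively, with $\psi_j=1+1/j$ near infinity. Given $\psi_j$, Lemma \ref{level} provides an admissible path $\zeta_j$ for $\lambda=1/j$ on which $V\ge0$ and $I_\lambda<2\pi$. Since $V\ge0$, it has the same properties for every $\lambda\ge1/j$. Choose $L_j\ge j$, increasing in $j$, which bounds the functions on $\zeta_j$ and beyond which $\psi_j$ is constant. Let $\psi_{j+1}$ coincide with $\psi_j$ on $[0,L_j]$ and then decrease to $1+1/(j+1)$. The limit $\psi$ tends to $1$ at infinity, and the energy along each $\zeta_j$ is unchanged for $F_0\e^\psi$. Hence $c_\lambda<2\pi$ for all $\lambda>0$, and Proposition \ref{crit} applies.

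For the second example we use the last assertion of Proposition \ref{blow}. For each $j$ it gives a number $L_j$ such that no $F\in\mathcal F$ admits a radial solution with $\lambda\le1$, $k\ge L_j$ and $\psi(k)\le1-1/j$. We may assume that $L_j$ increases to infinity. Let $\psi$ be nondecreasing and tend to $1$ so slowly that $\psi(L_{j+1})\le1-1/j$ for all $j$. Then every radial solution with $\lambda\le1$ has $k<L_1$. Lemmas \ref{lower} and \ref{sym} conclude the proof.
\end{proof}

\section{Back to the system: Proof of Theorem \ref{thm:sys}}\label{sec:sys}

Let $v$ be a solution of \eqref{eq} given by Theorem \ref{thm:ex}. We take $\lambda=1$ if $f$ is subcritical or $\kappa(F)>\kappa_*$, and $\lambda$ large otherwise. Put $L:=\lambda^{1/4}$ and
\[
u:=v(\cdot/L),\qquad\Phi:=L^2\,\Phi_v(\cdot/L).
\]
Then $u\in X$ and $-\Delta u=\Phi f(u)$ in the weak sense. A change of variables gives
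\[
\Phi=\Phi_u+\ln L\intd F(u)\dd x,
\]
so $\Phi-\Phi_u$ is constant, and it vanishes when $\lambda=1$. By Lemma \ref{reg}, $|\Phi|\le C\omega$. Since $\omega F(u)\in L^1$, Fubini's theorem yields
\[
\intd\Phi\,(-\Delta\varphi)\dd x=2\pi\intd F(u)\varphi\dd x\qquad\text{for all }\varphi\in\mathcal S(\R^2).
\]
Hence $(u,\Phi)$ solves \eqref{system}. \qed

\end{document}
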